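\documentclass[11pt,fleqn,leqno]{siamart220329}
\usepackage{amsmath,amssymb}

\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{Singular multiparameter eigenvalue problems with any number of parameters: splitting and projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiparameter eigenvalue problems are a main source of singular matrix pencils. Atkinson's operator determinants turn such a problem into a system of pencils, but in the singular case the link between the two spectra has been established only for two parameters. We establish it for any number of parameters and arbitrary matrices. Every isolated eigenvalue splits off from all operator determinants simultaneously, as a block of commuting matrices whose size is the intersection multiplicity. Conversely, every eigenvalue of a commuting block that splits off solves the original problem. If the projective solution set has dimension at most one, we determine the normal rank and the finite Jordan structure of a generic associated pencil. From dimension two on, the customary notion of a common regular eigenvalue admits spurious points. Finally, one random projection to the normal rank, followed by a local test, yields exactly the isolated eigenvalues and their multiplicities with probability one.
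\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about the singular pencils that arise from the \emph{$k$-parameter eigenvalue problem}
\begin{equation}\label{mep}
W_i(\lambda)\,z_i:=(A_{i0}+\lambda_1A_{i1}+\cdots+\lambda_kA_{ik})\,z_i=0,\qquad i=1,\dots,k,
\end{equation}
where $k\ge2$, $A_{ij}\in\C^{n_i,n_i}$, and $z_i\ne0$. Hochstenbach, Mehl, and Plestenjak \cite{HMP19,HMP23} compute the eigenvalues of a singular pencil by a random perturbation, projection, or augmentation. Their main applications, polynomial systems and double eigenvalues, come from \eqref{mep} with $k=2$. Those papers ask how to find the eigenvalues of the resulting pencils. We ask what these eigenvalues say about \eqref{mep}.

We first fix the setting. A point $p\in\C^k$ is an \emph{eigenvalue} of \eqref{mep} if all polynomials $f_i=\det W_i$ vanish at $p$. It is \emph{isolated} if some neighborhood of $p$ contains no other eigenvalue. The \emph{projective solution set} is
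\[
Z=\{x\in\PP^k:\ \det(x_0A_{i0}+\cdots+x_kA_{ik})=0,\ i=1,\dots,k\},
\]
and the eigenvalues form its part with $x_0\neq0$. Let $V=\C^{n_1}\otimes\cdots\otimes\C^{n_k}$ and $N=\dim V$. A dagger indicates that an $n_i\times n_i$ matrix acts on the $i$th factor of $V$. The \emph{operator determinants} $\Delta_0,\dots,\Delta_k$ are defined by
\begin{equation}\label{delta}
\Delta(\alpha):=\sum_{j=0}^k\alpha_j\Delta_j=\det\begin{bmatrix}
\alpha_0&\cdots&\alpha_k\\ A_{10}^\dagger&\cdots&A_{1k}^\dagger\\ \vdots&&\vdots\\ A_{k0}^\dagger&\cdots&A_{kk}^\dagger\end{bmatrix},
\end{equation}
which makes sense because entries in different rows commute. The standard approach replaces \eqref{mep} by the system of pencils
\begin{equation}\label{system}
\Delta_jz=\lambda_j\Delta_0z,\qquad j=1,\dots,k.
\end{equation}
Atkinson \cite{Atk72} justified this step when some $\Delta(\alpha)$ is invertible. Otherwise the problem is called \emph{singular}. The singular case is the rule when a polynomial problem is linearized, because $Z$ then tends to have large components at infinity; see \cite{BDD17,HKP24}. It has been treated for $k=2$ by Muhi\v{c} and Plestenjak \cite{MP09} and by Ko\v{s}ir and Plestenjak \cite{KP22}. To our knowledge, the following questions have been open for $k\ge3$.
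\begin{itemize}
\item Can an eigenvalue be lost? Every eigenvalue of \eqref{mep} satisfies \eqref{system} for some $z\ne0$, but a singular pencil has null vectors at every point. A solver will only report the eigenvalue if it belongs to the regular part.
\item Can the regular parts contain points that do not solve \eqref{mep}, and if so, which notion of eigenvalue for \eqref{system} excludes them?
\item What are the Jordan structure and the normal rank of the pencils? The methods of \cite{HMP19,HMP23} need the latter as input.
\end{itemize}
We answer the first two questions for all $k$, without any assumption on the matrices. We answer the third for all $k$ when $\dim Z\le1$, and we show that the description fails when $\dim Z=2$. Table~\ref{tab:overview} gives an overview.

\begin{table}[htb!]
\centering
\caption{Relation between \eqref{mep} and \eqref{system}. Split eigenvalues are introduced in Definition~\ref{def:split}.}\label{tab:overview}
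{\footnotesize
\begin{tabular}{llll}\hline
Case & Isolated eigenvalues & A generic pencil has no & Split eigenvalues\\
 & are kept & spurious finite eigenvalues & solve \eqref{mep}\\ \hline
Nonsingular & \cite{Atk72} & \cite{Atk72} & \cite{Atk72}\\
$\dim Z=1$, any $k$ & Theorem~\ref{main} & Theorem~\ref{curve} & Theorem~\ref{main}\\
$\dim Z\ge2$, any $k$ & Theorem~\ref{main} & False, Example~\ref{ex:spurious} & Theorem~\ref{main}\\ \hline
\end{tabular}}
\end{table}

Several ideas come from earlier work. For scalar polynomial systems, Cardinal, Elkadi, and Mourrain \cite{CM96,EM99} showed that isolated roots survive in the maximal minors of Bezoutian matrices. The first part of Theorem~\ref{main} is a counterpart for operator determinants, and its key step adapts Wiebe's description of the socle of a complete intersection \cite{Wie69}. The description of root subspaces by functionals on the polynomial ring, and the link with intersection multiplicities, go back to Grunenfelder and Ko\v{s}ir \cite{GK96,GK98}. Determinantal formulas have been derived from sheaf cohomology in \cite{ESW03}, and for nonsingular multiparameter problems in \cite{BFMT21}.

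Section~\ref{sec:review} reviews the known cases, and section~\ref{sec:prelim} collects two identities and some notation. The main theorem is stated in section~\ref{sec:split}, and section~\ref{sec:pencil} treats a single pencil. Section~\ref{sec:alg} combines the theory with the projection method of \cite{HMP23}. Examples follow in section~\ref{sec:ex}. The two longer proofs are postponed to section~\ref{sec:proof}, and section~\ref{sec:concl} contains conclusions.

\section{Review of nonsingular and two-parameter problems}\label{sec:review}
The model for our results is Atkinson's theorem \cite{Atk72}. The multiplicity statement in it is taken from \cite{GK98}.

\begin{summary}\rm
If $\Delta_0$ is invertible, then the matrices $\Gamma_j=\Delta_0^{-1}\Delta_j$ commute, and their joint eigenvalues are the eigenvalues of \eqref{mep}. The joint eigenspace at $p$ is $\ker W_1(p)\otimes\cdots\otimes\ker W_k(p)$. The dimension of the joint root subspace is the intersection multiplicity of $f_1,\dots,f_k$ at $p$.
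\end{summary}

For a singular pencil $A-tB$, call $z\in\ker(A-t_0B)$ a \emph{regular eigenvector} if it is not a limit of vectors from $\ker(A-tB)$ as $t\to t_0$, $t\ne t_0$. Such a vector exists exactly when $t_0$ is an eigenvalue, that is, when the rank at $t_0$ is below the normal rank. The two-parameter theory rests on the following notion.

\begin{definition}\label{def:common}
A point $p\in\C^k$ is a \emph{common regular eigenvalue} of \eqref{system} if there is a vector $z$ that is a regular eigenvector of $\Delta_j-t\Delta_0$ at $t=p_j$ for every $j=1,\dots,k$.
\end{definition}

For $k=2$, the eigenvalues of \eqref{mep} are identified with the common regular eigenvalues in \cite{MP09}, when $f_1$ and $f_2$ are coprime and the eigenvalues are simple. This is extended in \cite{KP22} to multiple eigenvalues and to common factors, with a suitable definition of the eigenvalues that lie on a common curve. None of these results is used in our proofs.

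\section{Preliminaries}\label{sec:prelim}
An invertible linear substitution of the homogeneous parameters $x_0,\dots,x_k$ changes \eqref{delta} only by the dual substitution in $\alpha$ and a nonzero factor. In particular, moving a point $p$ to the origin replaces $A_{i0}$ by $W_i(p)$ and $\Delta_j$ by $\Delta_j-p_j\Delta_0$. Our first lemma is Cramer's rule.

\begin{lemma}\label{cramer}
For each $j\ge1$ there are constant operators $C_1,\dots,C_k$ on $V$ with
\[
\Delta_j-\lambda_j\Delta_0=\sum_{i=1}^kC_i\,W_i(\lambda)^\dagger=\sum_{i=1}^kW_i(\lambda)^\dagger\,C_i .
\]
\end{lemma}
\begin{proof}
In \eqref{delta} take $\alpha_0=-\lambda_j$, $\alpha_j=1$, and all other $\alpha_l=0$. Add $\lambda_l$ times column $l$ to column $0$ for $l=1,\dots,k$. That column becomes $(0,W_1^\dagger,\dots,W_k^\dagger)$. Now expand along it. The cofactor of $W_i^\dagger$ is constant and acts trivially on the $i$th factor, so it commutes with $W_i^\dagger$.
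\end{proof}

The next identity does not require any operator to be invertible. It is the source of the converse part of the main theorem.

\begin{lemma}\label{anti}
For every $i$ and every $X\in\C^{n_i,n_i}$, acting on the $i$th factor,
\[
\sum_{j=0}^k\big((A_{ij}X)^\dagger\Delta_j+\Delta_j(XA_{ij})^\dagger\big)=0 .
\]
\end{lemma}
\begin{proof}
Expanding \eqref{delta} along the first row and the row of $W_i$ gives $\Delta_j=\sum_lA_{il}^\dagger D_{jl}$, where $D_{jl}=-D_{lj}$ acts trivially on the $i$th factor. The sum in question is
$\sum_{j,l}(A_{ij}XA_{il}+A_{il}XA_{ij})^\dagger D_{jl}$. It vanishes because the first factor is symmetric in $j,l$ and the second is antisymmetric.
\end{proof}

Let $R=\C[\lambda_1,\dots,\lambda_k]$, let $\mm_p$ be the maximal ideal of $p\in\C^k$, and let $\cO_p$ be the local ring at $p$. The eigenstructure of \eqref{mep} is recorded by the module
\begin{equation}\label{G}
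G=(V\otimes R)\Big/\sum_{i=1}^kW_i^\dagger(V\otimes R)=\coker W_1\otimes_R\cdots\otimes_R\coker W_k .
\end{equation}
Since $G/\mm_pG=\bigotimes_i\coker W_i(p)$, the support of $G$ is the set of eigenvalues. Hence the localization $G_p$ is nonzero and finite-dimensional exactly when $p$ is an isolated eigenvalue. In that case $\Gamma^p=(\Gamma_1^p,\dots,\Gamma_k^p)$ denotes the operators of multiplication by $\lambda_1,\dots,\lambda_k$ on $G_p$. They commute, and $p$ is their only joint eigenvalue. The \emph{multiplicity} of $p$ is the intersection number
\[
m_p=\dim\cO_p/(f_1,\dots,f_k).
\]
The homogeneous version of \eqref{G} defines a coherent sheaf $\cG$ on $\PP^k$. Its support is $Z$, and its restriction to $\C^k$ is given by $G$.

\section{Splitting of operator determinants}\label{sec:split}
By the Kronecker canonical form, the finite eigenvalues of one pencil are the eigenvalues of the blocks $J-tI$ that can be split off by an equivalence. There is no such canonical form for several pencils at once, but this characterization still makes sense.

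\begin{definition}\label{def:split}
A tuple $\Gamma=(\Gamma_1,\dots,\Gamma_k)$ of commuting $m\times m$ matrices is a \emph{regular block} of \eqref{system} if there are nonsingular matrices $S$ and $T$ with
\[
S\Delta_0T=\begin{bmatrix}I_m&0\\0&\Delta_0'\end{bmatrix},\qquad
S\Delta_jT=\begin{bmatrix}\Gamma_j&0\\0&\Delta_j'\end{bmatrix},\quad j=1,\dots,k.
\]
The joint eigenvalues of regular blocks are the \emph{split eigenvalues} of \eqref{system}.
\end{definition}

Equivalently, there are $P\in\C^{m,N}$ and $Q\in\C^{N,m}$ such that
\begin{equation}\label{PQ}
P\Delta_0Q=I_m,\qquad \Delta_jQ=\Delta_0Q\,\Gamma_j,\qquad P\Delta_j=\Gamma_jP\Delta_0,\qquad j=1,\dots,k.
\end{equation}
Indeed, given $S$ and $T$, take the first $m$ rows of $S$ and the first $m$ columns of $T$. Conversely, \eqref{PQ} gives
\[
V=\operatorname{range}Q\oplus\ker(P\Delta_0)=\operatorname{range}(\Delta_0Q)\oplus\ker P,
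\]
and every $\Delta_j$ maps the summands of the first decomposition into those of the second.

The following extension of Atkinson's theorem is our main result. The solution set may have any dimension, the $f_i$ may have common factors or vanish identically, and the eigenvalues may be multiple and derogatory.

\begin{theorem}\label{main}
For every problem \eqref{mep} the following statements hold.
\begin{enumerate}
\item[1)] The direct sum of the tuples $\Gamma^p$, taken over all isolated eigenvalues $p$, is a regular block of \eqref{system}. The size of $\Gamma^p$ is $m_p$. In \eqref{PQ} one can choose $Q$ so that it maps the joint eigenspace at $p$ onto $\ker W_1(p)\otimes\cdots\otimes\ker W_k(p)$.
\item[2)] Every split eigenvalue of \eqref{system} is an eigenvalue of \eqref{mep}.
\end{enumerate}
In particular, if \eqref{mep} has finitely many eigenvalues in $\C^k$, then they are exactly the split eigenvalues, whatever the solution set looks like at infinity.
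\end{theorem}

Part 1) is proved in section~\ref{sec:proof}. Part 2) follows from a trace computation.

\begin{proof}[Proof of part 2)]
A tuple of commuting matrices is similar to a direct sum of tuples that have one joint eigenvalue each. We may therefore assume that \eqref{PQ} holds with $m\ge1$ and that $p$ is the only joint eigenvalue of $\Gamma$. Put $\Gamma_0=I_m$ and suppose that $W_i(p)$ is invertible for some $i$. Simultaneous triangularization of $\Gamma$ shows that $\sum_{j=0}^kA_{ij}\otimes\Gamma_j$ is invertible. Write its inverse as $\sum_sX_s\otimes C_s$, so that
\begin{equation}\label{inverse}
\sum_{j,s}A_{ij}X_s\otimes\Gamma_jC_s=I\otimes I_m=\sum_{j,s}X_sA_{ij}\otimes C_s\Gamma_j .
\end{equation}
Apply Lemma~\ref{anti} with $X=X_s$. Multiply by $P$ from the left and by $QC_s$ from the right, take the trace, and sum over $s$. By \eqref{PQ} we obtain
\[
\sum_{j,s}\tr\big(P(A_{ij}X_s)^\dagger\Delta_0Q\;\Gamma_jC_s\big)
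+\sum_{j,s}\tr\big(P\Delta_0(X_sA_{ij})^\dagger Q\;C_s\Gamma_j\big)=0 .
\]
Each sum is a linear functional applied to one of the sums in \eqref{inverse}, so each equals $\tr(P\Delta_0Q)=m$. This gives $2m=0$, a contradiction.
\end{proof}

For $c\in\C^k$ we write $c\cdot\Delta=\sum_{j\ge1}c_j\Delta_j$, and similarly $c\cdot\Gamma$.

\begin{corollary}\label{cor:kept}
Every isolated eigenvalue $p$ is a common regular eigenvalue. For every $c\in\C^k$, the Kronecker canonical form of $c\cdot\Delta-t\Delta_0$ contains all Jordan blocks of $\bigoplus_pc\cdot\Gamma^p$.
\end{corollary}
\begin{proof}
The second claim is immediate from the block diagonal form. For the first, let $z\neq0$ be the image under $Q$ of a joint eigenvector at $p$. For $t\ne p_j$ close to $p_j$, the kernel of $\Delta_j-t\Delta_0$ lies in the fixed subspace $\ker(P\Delta_0)$, which does not contain $z$.
\end{proof}

\begin{remark}\rm
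Isolated points of $Z$ at infinity are covered by a change of homogeneous coordinates. If $Z$ is finite, the multiplicities add up to $N$ by B\'ezout's theorem. Then no block $\Delta'$ remains, and we recover Atkinson's theorem.
\end{remark}

\section{The regular part of a single pencil}\label{sec:pencil}
Corollary~\ref{cor:kept} says which Jordan blocks must be present. We now determine all finite Jordan blocks under the assumption $\dim Z\le1$. For $k=2$ this assumption holds unless $f_1$ and $f_2$ both vanish identically. For $k=3$ it means that the homogeneous determinants have no common factor.

Let $G_{\rm fin}$ be the largest finite-dimensional submodule of $G$, and let $\Gamma^{\rm fin}$ be the tuple of multiplications by $\lambda_1,\dots,\lambda_k$ on it. Its joint eigenvalues are the isolated eigenvalues together with finitely many points on solution curves, the \emph{embedded points} of $G$. For an irreducible curve $C\subseteq Z$, let $\ell_C$ be the length of $\cG$ at the generic point of $C$. We call $c\in\C^k\setminus\{0\}$ \emph{admissible} if, with $c\cdot x=\sum_{j\ge1}c_jx_j$,
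\begin{enumerate}
\item[a)] no hyperplane $c\cdot x=tx_0$, $t\in\C$, contains a curve of $Z$;
\item[b)] no isolated or embedded point of $\cG$ satisfies $x_0=c\cdot x=0$.
\end{enumerate}
These conditions exclude only finitely many proper subspaces of $\C^k$. Both hold if $Z$ has no point with $x_0=c\cdot x=0$.

\begin{theorem}\label{curve}
Let $\dim Z\le1$ and let $c$ be admissible. Then the finite Jordan blocks of the pencil $c\cdot\Delta-t\Delta_0$ are exactly the Jordan blocks of $c\cdot\Gamma^{\rm fin}$, and
\[
\operatorname{nrank}(c\cdot\Delta,\Delta_0)=N-\sum_{C\subseteq Z}\ell_C\deg C .
\]
\end{theorem}

The proof is given in section~\ref{sec:proof}.

\begin{corollary}
Let $\dim Z\le1$, let \eqref{mep} have finitely many eigenvalues in $\C^k$, and let $c=e_1$ be admissible. Then eigenvalues, split eigenvalues, and common regular eigenvalues coincide, and $\Delta_1-t\Delta_0$ has exactly $\sum_pm_p$ finite eigenvalues, counted with multiplicity.
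\end{corollary}
\begin{proof}
Here $G_{\rm fin}=\bigoplus_pG_p$. After the block of Theorem~\ref{main} is split off, the pencil $\Delta_1'-t\Delta_0'$ has no finite eigenvalue, by Theorem~\ref{curve}. So a common regular eigenvector has a nonzero component in that block, and this component is a joint eigenvector. The other inclusions follow from Theorem~\ref{main} and Corollary~\ref{cor:kept}.
\end{proof}

\section{A numerical method for the isolated eigenvalues}\label{sec:alg}
We now return to arbitrary $Z$. Let $r=\max_\alpha\operatorname{rank}\Delta(\alpha)$, which is the normal rank of $c\cdot\Delta-t\Delta_0$ for generic $c$. Following \cite{HMP23}, we project to size $r$, but we apply the same projection to all $\Delta_j$. One regular generalized eigenvalue problem then provides all coordinates of all candidates.

To accept or reject a candidate $p$, we use the numbers
\[
d_s(p)=\dim G/\mm_p^sG,\qquad s=0,1,2,\dots,
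\]
as in the local dimension test of \cite{BHPS09}. Each $d_s(p)$ is the corank of a constant matrix, obtained by truncating \eqref{G} at order $s$. In particular, $d_0(p)=0$ and $d_1(p)=\prod_i\dim\ker W_i(p)$.

\medskip
\noindent\rule{\textwidth}{0.5pt}\\
{\bf Algorithm~1: Isolated eigenvalues of a $k$-parameter problem by projection.}\\[-2mm]
\rule{\textwidth}{0.3pt}\\
{\bf Input:} The matrices $A_{ij}$ and the rank $r$.\\
{\bf Output:} The isolated eigenvalues and their multiplicities.\\
\begin{tabular}{lp{0.9\textwidth}}
{\footnotesize 1:} & Draw $U_1,U_2\in\C^{N,r}$ and $c\in\C^k$ with independent Gaussian entries, and set $\widetilde\Delta_j=U_1^*\Delta_jU_2$ for $j=0,\dots,k$.\\
{\footnotesize 2:} & For each distinct finite eigenvalue of $c\cdot\widetilde\Delta-t\widetilde\Delta_0$, of algebraic multiplicity $m$, carry out lines 3--6.\\
{\footnotesize 3:} & Compute bases $X$ and $Y$ of its right and left root subspaces, with $Y^*\widetilde\Delta_0X=I_m$.\\
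{\footnotesize 4:} & Set $p_j=\tr(Y^*\widetilde\Delta_jX)/m$ for $j=1,\dots,k$.\\
{\footnotesize 5:} & Compute $d_s(p)$ for $s=1,2,\dots$ until $d_s(p)=d_{s-1}(p)$ or $d_s(p)>m$.\\
{\footnotesize 6:} & If $0<d_s(p)\le m$, return $p$ with multiplicity $d_s(p)$.
\end{tabular}\\
\rule{\textwidth}{0.5pt}
\medskip

\begin{theorem}\label{alg}
For every problem \eqref{mep}, in exact arithmetic and with probability one, Algorithm~1 returns exactly the isolated eigenvalues $p$, each with multiplicity $m_p$.
\end{theorem}
\begin{proof}
The loop in line~5 ends after at most $m+1$ steps. If $d_s(p)=d_{s-1}(p)$, then Nakayama's lemma gives $\mm_p^{s-1}G_p=0$, so $d_s(p)=\dim G_p$. Hence every returned point is an isolated eigenvalue, and its multiplicity is correct by Theorem~\ref{main}. Line~4 gives $c\cdot p=t$, so no point is returned twice.

Now let $p$ be an isolated eigenvalue. With probability one, the polynomial $g(\alpha)=\det\big(U_1^*\Delta(\alpha)U_2\big)$ is not zero. By Theorem~\ref{main}, $\Delta(\alpha)$ is equivalent to
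\[
\operatorname{diag}\Big(\alpha_0I+\sum_{j\ge1}\alpha_j\Gamma_j^p,\ \Delta'(\alpha)\Big),
\]
where the first block has size $m_p$ and $\Delta'(\alpha)$ has rank at most $r-m_p$. Every nonzero minor of order $r$ of this matrix therefore contains the whole first block. By the Cauchy--Binet formula,
\[
g(\alpha)=\Big(\alpha_0+\sum_{j\ge1}\alpha_jp_j\Big)^mg_1(\alpha),\qquad m\ge m_p,
\]
where $g_1$ is not divisible by the linear factor. With probability one, $g_1(-t_0,c)\ne0$ for $t_0=c\cdot p$. Then the projected pencil is regular and has the eigenvalue $t_0$ with algebraic multiplicity $m$.

Compare residues at $t=t_0$ in
\[
\frac{\partial}{\partial c_j}\log g(-t,c)=\tr\big((c\cdot\widetilde\Delta-t\widetilde\Delta_0)^{-1}\widetilde\Delta_j\big).
\]
The left side has residue $-mp_j$. The resolvent has residue $-XY^*$, so the right side has residue $-\tr(Y^*\widetilde\Delta_jX)$. Thus line~4 produces $p$. Since $d_s(p)\le m_p\le m$ for all $s$, the point is returned.
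\end{proof}

Every polynomial is the determinant of a matrix with affine linear entries \cite{BDD17}. Theorem~\ref{alg} thus justifies the approach of \cite[Ex.~7.4]{HMP23} for square polynomial systems in any number of variables, including systems with multiple roots and with solution components of positive dimension.

\begin{remark}\rm
Let $m_p=1$, and let $z_i$ and $y_i$ be right and left unit null vectors of $W_i(p)$. For $z=\bigotimes_iz_i$ and $y=\bigotimes_iy_i$ we have $y^*\Delta_0z=\det[y_i^*A_{ij}z_i]_{i,j=1}^k$. If $t_0=c\cdot p$ is a simple eigenvalue of the singular pencil, then the reciprocal condition number of \cite[Def.~6.1]{HMP23} satisfies $\gamma(t_0)\ge|y^*\Delta_0z|\,(1+|t_0|^2)^{-1/2}$; see \cite[\S2.2]{KrP24}. This lower bound does not involve the other components of $Z$.
\end{remark}

\section{Examples}\label{sec:ex}
The first example shows that Definition~\ref{def:common} cannot replace Definition~\ref{def:split} in part 2) of Theorem~\ref{main}.

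\begin{example}\label{ex:spurious}\rm
Let $k=3$ and
\[
W_1=\begin{bmatrix}1&\lambda_1+\lambda_3&0\\0&1&\lambda_2+\lambda_3\\0&0&1\end{bmatrix},\qquad
W_2=W_1^\top,\qquad
W_3=\begin{bmatrix}\lambda_1&0&0\\\lambda_2&0&0\\\lambda_3&0&0\end{bmatrix}.
\]
Since $f_1=1$, there are no eigenvalues at all, and $Z$ is the plane at infinity. Write $W_1=I+\sum_j\lambda_jN_j$. No two of $N_1,N_2,N_3$ commute.

Identify $\C^3\otimes\C^3$ with the $3\times3$ matrices, so that $W_1$ acts by multiplication from the left and $W_2$ by multiplication with $W_1$ from the right. All $\Delta_j$ annihilate $X\otimes e_2$ and $X\otimes e_3$. With $M=I+tN_1$, expansion of \eqref{delta} gives
\begin{align*}
(t\Delta_0-\Delta_1)(X\otimes e_1)={}&t\,(N_2XN_3-N_3XN_2)\otimes e_1\\
&-(MXN_3-N_3XM)\otimes e_2+(MXN_2-N_2XM)\otimes e_3 .
\end{align*}
So $z=I\otimes e_1$ lies in the kernel for $t=0$. For $t\ne0$, the component $X\otimes e_1$ of any null vector satisfies $N_2XN_3=N_3XN_2$, a closed condition that $X=I$ violates. Hence $z$ is a regular eigenvector of $\Delta_1-t\Delta_0$ at $t=0$. The same computation applies to $\Delta_2$ and $\Delta_3$. Therefore \emph{the origin is a common regular eigenvalue of a problem that has no eigenvalues}.

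Generic coordinates do not help. The computation applies to $c\cdot\Delta$ whenever the matrices $\sum_j\lambda_jN_j$ with $c\cdot\lambda=0$ do not all commute, that is, whenever $c_1+c_2\ne c_3$.

For $k\ge4$, replace $W_3$ by $W_3+\lambda_4I$ and add the scalar equations $W_j=\lambda_j$ for $j=4,\dots,k$. Then $\Delta_0,\dots,\Delta_3$ are unchanged, and $\Delta_j=0$ for $j\ge4$. Since $\Delta_0z\ne0$, the origin is again a common regular eigenvalue. Now no $f_i$ vanishes identically, and $Z$ is still a plane.
\end{example}

The second example shows that Theorem~\ref{curve} also fails for $k=3$ with nonzero determinants.

\begin{example}\rm
Let $k=3$, and let all three equations have the homogeneous form $\left[\begin{smallmatrix}x_0&x_1\\x_2&x_3\end{smallmatrix}\right]$. Then $\cG$ is a line bundle on a smooth quadric surface, so $G_{\rm fin}=0$.

Conjugation by a permutation of the tensor factors multiplies $\Delta(\alpha)$ by the sign of the permutation. As a representation of $S_3$, the space $V$ is $\operatorname{Sym}^3\C^2\oplus(\C^2\otimes E)$, where $E$ is the irreducible representation of dimension two. By Schur's lemma, $\Delta(\alpha)$ is equivalent to $\operatorname{diag}(0_4,M(\alpha),M(\alpha))$ with a $2\times2$ matrix $M(\alpha)$ that is linear in $\alpha$. The four $\Delta_j$ are linearly independent, so $M(\alpha)$ ranges over all $2\times2$ matrices. Thus $\det M(\alpha)$ is a nondegenerate quadratic form, and $c\cdot\Delta-t\Delta_0$ has a finite eigenvalue for generic $c$. Since $\det M(\alpha)$ has no linear factor, there are no split eigenvalues.
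\end{example}

In the last example, the quantities of interest are embedded points.

\begin{example}\rm
To find the values $\lambda$ for which the $n\times n$ matrix $A+\lambda B$ has a double eigenvalue, \cite[Ex.~7.5]{HMP23} uses the two-parameter problem
\[
W_1=A+\lambda B-\mu I,\qquad W_2=\begin{bmatrix}W_1&0\\-I&W_1\end{bmatrix}.
\]
For generic $A$ and $B$, the set $Z$ is a smooth curve $C$ of degree $n$ with $n(n-1)$ simple branch points over the $\lambda$-axis. Locally $\coker W_1\cong\cO_C$ and $\coker W_2\cong\coker W_1^2$, so $G$ is the cokernel of $W_1^2$ over $\cO_C$.

Near a simple eigenvalue $\mu$ of $A+\lambda B$ this cokernel is $\cO_C$. Near a branch point, $W_1$ is similar to the direct sum of an invertible block and $M=\left[\begin{smallmatrix}s&1\\s^2&s\end{smallmatrix}\right]$, where $s$ is a local coordinate on $C$. Since $M^2=2sM$, the cokernel is $\cO_C\oplus\cO_C/(s)$. Thus $\ell_C=1$, and each branch point contributes one dimension to $G_{\rm fin}$.

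The vector $c=e_1$ is admissible because $(0:0:1)\notin Z$. By Theorem~\ref{curve}, the pencil $\Delta_1-t\Delta_0$ has normal rank $2n^2-n$, and its finite eigenvalues are exactly the $n(n-1)$ wanted values. This agrees with the numbers reported in \cite{HMP23}.
\end{example}

\section{Proofs of Theorems \ref{main} and \ref{curve}}\label{sec:proof}
Both proofs use the same complex. Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_k$, and define operators on $V\otimes\Lambda$ by
\[
\theta_j=\sum_{i=1}^kA_{ij}^\dagger\,\xi_i,\qquad j=0,\dots,k .
\]
Operators on different tensor factors commute and $\xi_i^2=0$, so $\theta_j\theta_l=-\theta_l\theta_j$. Moreover,
\begin{equation}\label{theta}
\theta_0\cdots\theta_{j-1}\theta_{j+1}\cdots\theta_k=(-1)^j\Delta_j\,\xi_1\cdots\xi_k .
\end{equation}
The operator $D=\theta_0+\sum_{j\ge1}\lambda_j\theta_j=\sum_iW_i^\dagger\xi_i$ satisfies $D^2=0$. It defines a complex $K$ of free $R$-modules $K^q=V\otimes\Lambda^q\otimes R$, $q=0,\dots,k$, with $H^k(K)=G$.

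Let $\iota_i$ be the contraction dual to $\xi_i$, and put $h_i=(\operatorname{adj}W_i)^\dagger\iota_i$. Then $Dh_i+h_iD=f_i$. Hence \emph{every $f_i$ annihilates the cohomology of $K$}.

\begin{lemma}\label{chain}
Let $B$ be a commutative $\C$-algebra and $y_1,\dots,y_k\in B$. Let $\theta_0',\dots,\theta_k'$ be $B$-linear combinations of the $\theta_j$, and let $z\in V$ satisfy $\theta_0'z=0$. Then
\[
\varphi_z(\eta_{j_1}\cdots\eta_{j_q})=\theta_{j_1}'\cdots\theta_{j_q}'z
\]
defines a chain map from the Koszul complex, that is, the exterior algebra over $B$ on $\eta_1,\dots,\eta_k$ with differential $\sum_jy_j\eta_j$, to the complex $V\otimes\Lambda\otimes B$ with differential $\theta_0'+\sum_jy_j\theta_j'$.
\end{lemma}
\begin{proof}
The $\theta_j'$ anticommute, so $\varphi_z$ is well defined and intertwines $\eta_j$ with $\theta_j'$. For the same reason $\theta_0'$ annihilates the image of $\varphi_z$.
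\end{proof}

\begin{lemma}\label{local}
If $p$ is an isolated eigenvalue, then $K\otimes\cO_p$ is exact in degrees $q<k$, and $\dim G_p=m_p$.
\end{lemma}
\begin{proof}
The ideal $(f_1,\dots,f_k)$ is $\mm_p$-primary in $\cO_p$, so the localized cohomology has finite length. By the acyclicity lemma \cite[Lem.~20.11]{Eis95}, a complex of finitely generated free modules in degrees $0,\dots,k$ over a local ring of depth $k$, with cohomology of finite length, is exact in degrees below $k$. This proves the first claim. It follows that $\dim G_p$ is the Euler characteristic of $K\otimes\cO_p$, normalized so that degree $k$ counts positively.

The complex is defined for any square matrices $W_1,\dots,W_k$ over $\cO_p$. We show that its Euler characteristic does not change when $W_1$ is replaced by the $1\times1$ matrix $f_1$. For a finitely generated module $H$ supported on the curve $f_2=\dots=f_k=0$, let $e(W_1,H)$ be the length of the cokernel minus the length of the kernel of $W_1$ on $H^{n_1}$. The Euler characteristic is the alternating sum of $e(W_1,H)$ over the cohomology modules $H$ of the complex built from $W_2,\dots,W_k$.

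The functions $e(W_1,\cdot)$ and $e(f_1,\cdot)$ are additive on exact sequences and vanish on $\cO_p/\mm_p$. They agree on every one-dimensional domain $\cO_p/\mathfrak p$ on the curve, because over such a ring the cokernel of a square matrix with nonzero determinant has the same length as the cokernel of its determinant \cite[App.~A.2--A.3]{Ful98}. By taking a prime filtration, they agree on every $H$.

Repeating this for $W_2,\dots,W_k$, we arrive at the Koszul complex of $f_1,\dots,f_k$, whose Euler characteristic is $m_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1)]
Fix an isolated eigenvalue $p$ and move it to the origin. Write $\mm=\mm_p$, and write $[v]$ for the class of $v\in V$ in $G_p$. The second form of Lemma~\ref{cramer} gives
\begin{equation}\label{left}
[\Delta_jv]=\lambda_j[\Delta_0v],\qquad v\in V.
\end{equation}

\emph{Step 1: root vectors.} Let $E$ be the space of linear functionals on $R$ that vanish on some power of $\mm$. It is an $R$-module through $(\lambda_ju)(g)=u(\lambda_jg)$. Define
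\[
\mathcal R=\{u\in V\otimes E:\ W_i^\dagger u=0,\ i=1,\dots,k\}.
\]
This is the dual space of the module $G_p$ of the transposed problem $W_1^\top,\dots,W_k^\top$. That problem has the same determinants, so $\dim\mathcal R=m_p$ by Lemma~\ref{local}. For $u\in\mathcal R$, the first form of Lemma~\ref{cramer} gives $\Delta_ju=\Delta_0\lambda_ju$. Evaluating at $1\in R$, we get
\begin{equation}\label{right}
\Delta_j\,u(1)=\Delta_0\,(\lambda_ju)(1).
\end{equation}
By \eqref{left} and \eqref{right}, the map
\[
\Phi:\mathcal R\to G_p,\qquad\Phi(u)=[\Delta_0\,u(1)],
\]
is $R$-linear.

\emph{Step 2: $\Phi$ is bijective.} The dimensions agree, so it suffices to prove injectivity. Every element of $\mathcal R$ is annihilated by a power of $\mm$. If $\ker\Phi\neq0$, it therefore contains an element $u\ne0$ with $\mm u=0$. The elements of $\mathcal R$ annihilated by $\mm$ are exactly those of the form $u(g)=g(0)z$ with
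\begin{equation}\label{socle}
z\in\bigcap_i\ker A_{i0}^\dagger=\ker W_1(p)\otimes\cdots\otimes\ker W_k(p).
\end{equation}
So we must show that \eqref{socle} and $[\Delta_0z]=0$ imply $z=0$.

We have $\theta_0z=0$. Lemma~\ref{chain}, with $B=\cO_p$, $y_j=\lambda_j$, and $\theta_j'=\theta_j$, gives a chain map $\varphi_z$ into $K\otimes\cO_p$. By \eqref{theta},
\[
\varphi_z(1)=z,\qquad\varphi_z(\eta_1\cdots\eta_k)=\Delta_0z\;\xi_1\cdots\xi_k .
\]
Since $[\Delta_0z]=0$, the map $\varphi_z$ induces zero on cohomology in degree $k$. Its source consists of free modules, and its target is exact in degrees below $k$ by Lemma~\ref{local}. By the comparison theorem for resolutions, $\varphi_z$ is homotopic to zero, say through $h$. Because $K^{-1}=0$, the homotopy relation in degree $0$ reads
\[
z=\varphi_z(1)=\sum_{j=1}^k\lambda_j\,h(\eta_j)\ \in\ V\otimes\mm\cO_p .
\]
The vector $z$ is constant, so $z=0$.

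\emph{Step 3: the splitting.} Define $P_p:V\to G_p$ and $Q_p:G_p\to V$ by
\[
P_pv=[v],\qquad Q_pw=(\Phi^{-1}w)(1).
\]
Then $P_p\Delta_0Q_p=I$ by the definition of $\Phi$. The other two relations in \eqref{PQ}, with $\Gamma=\Gamma^p$, are \eqref{right} and \eqref{left}. All three relations are preserved when the origin is moved back. The map $Q_p$ sends the joint eigenspace of $\Gamma^p$ onto the space in \eqref{socle}.

If $p\ne q$ are isolated eigenvalues, then $F=P_p\Delta_0Q_q$ satisfies
\[
\Gamma_j^pF=P_p\Delta_jQ_q=F\,\Gamma_j^q,\qquad j=1,\dots,k.
\]
For some $j$ the spectra $\{p_j\}$ and $\{q_j\}$ are disjoint, so $F=0$. Stacking the $P_p$ and concatenating the $Q_p$ therefore gives \eqref{PQ} for $\bigoplus_p\Gamma^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
After a linear change of $\lambda$ we may assume $c=e_1$. Let $B=\C[t]$. By the Smith form, the $B$-module $\coker(\Delta_1-t\Delta_0)$ has rank $N-\operatorname{nrank}(\Delta_1,\Delta_0)$, and the action of $t$ on its torsion submodule has the finite Jordan blocks of the pencil. We compute this module.

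\emph{Step 1: the cokernel as hypercohomology.} Let $\mathbf P$ be the family of hyperplanes $x_1=tx_0$. It is the projective space $\PP^{k-1}_B$ with coordinates $x_0,x_2,\dots,x_k$, and it has a natural map $\pi:\mathbf P\to\PP^k$. On $\mathbf P$ consider the complex
\[
\cK^q=V\otimes\Lambda^q\otimes\cO(q-k),\qquad
D=x_0(\theta_0+t\theta_1)+x_2\theta_2+\cdots+x_k\theta_k .
\]
By the cohomology of projective space \cite[Thm.~III.5.1]{Har77}, the only nonzero cohomology groups of its terms are $H^{k-1}(\cK^0)$ and $H^0(\cK^k)$, both isomorphic to $V\otimes B$. Hence the hypercohomology $\mathbb H^k(\cK)$ is the cokernel of the single differential
\[
d:H^{k-1}(\cK^0)\to H^0(\cK^k)
\]
of the corresponding spectral sequence.

For $z\in V$, Lemma~\ref{chain} with $\theta_0'=0$ gives a map $\varphi_z$ from the Koszul complex of $x_0,x_2,\dots,x_k$ to $\cK$. That Koszul complex is exact on $\mathbf P$, so its own differential $d$ is an isomorphism $B\to B$, that is, multiplication by a nonzero constant. The spectral sequence is natural with respect to $\varphi_z$. Up to this constant, we therefore have
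\[
d\,z=(\theta_0+t\theta_1)\theta_2\cdots\theta_k\,z=-(\Delta_1-t\Delta_0)\,z\;\xi_1\cdots\xi_k ,
\]
where we used \eqref{theta}. Thus $\mathbb H^k(\cK)\cong\coker(\Delta_1-t\Delta_0)$.

\emph{Step 2: reduction to global sections.} The cohomology sheaves of $\cK$ are annihilated by the homogeneous determinants, so they are supported on $\pi^{-1}(Z)$. By condition a), this set has finite fibers over the $t$-line. Being proper over that line, it is finite over it and hence affine. So the cohomology sheaves have no higher cohomology. The second spectral sequence of hypercohomology now gives
\begin{equation}\label{coker}
\coker(\Delta_1-t\Delta_0)\cong H^0(\mathbf P,\mathcal H^k(\cK))=H^0(\mathbf P,\pi^*\cG).
\end{equation}

\emph{Step 3: the torsion.} Since the support is finite over $B$, the torsion submodule of \eqref{coker} consists of the sections with finite support. On the open set $x_0\ne0$, the map $\pi$ is an isomorphism onto $\C^k$ with $t=\lambda_1$. The sections with finite support in this set form $G_{\rm fin}$, on which $t$ acts as $\Gamma_1^{\rm fin}$.

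It remains to exclude sections supported at a point $(q,t_0)$ with $x_0(q)=x_1(q)=0$. Let $M$ be the stalk at $(q,t_0)$ of the pullback of $\cG$ to $\PP^k\times\C$. The stalk of $\pi^*\cG$ is $M/(x_1-tx_0)M$. The element $t-t_0$ is a nonzerodivisor on $M$, with quotient $\cG_q$. By conditions a) and b), the form $x_1-t_0x_0$ lies in no associated prime of $\cG_q$, so it is a nonzerodivisor on $\cG_q$. Regular sequences on finitely generated modules over a Noetherian local ring may be permuted. Hence $t-t_0$ is a nonzerodivisor on $M/(x_1-tx_0)M$, and this stalk has no nonzero submodule of finite length.

\emph{Step 4: the rank.} For all but finitely many $t_0$, the hyperplane $H=\{x_1=t_0x_0\}$ contains no associated component of $\cG$, so that
\[
0\to\cG(-1)\to\cG\to\cG|_H\to0
\]
is exact. The rank of \eqref{coker} is then $\dim H^0(\cG|_H)=\chi(\cG)-\chi(\cG(-1))$. This is the coefficient of the linear term in the Hilbert polynomial of $\cG$, which equals $\sum_C\ell_C\deg C$.
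\end{proof}

\section{Conclusions}\label{sec:concl}
We have extended Atkinson's theorem to singular problems with any number of parameters. The operator determinants never lose an isolated eigenvalue or any part of its local structure, and no commuting block that splits off from them has a false eigenvalue. For $\dim Z\le1$ we have found the normal rank and all finite Jordan blocks of a generic pencil. The examples show that this dimension bound is sharp, and that the notion of eigenvalue used for two parameters does not carry over. The projection method of \cite{HMP23} nevertheless extends to all $k$: Algorithm~1 finds exactly the isolated eigenvalues from one regular pencil of size equal to the normal rank.

Three matters are not settled here. For $\dim Z\ge2$, we do not claim that a regular block at an isolated eigenvalue $p$ has size at most $m_p$, which is why Algorithm~1 determines multiplicities locally. We do not know whether a spurious common regular eigenvalue can occur in generic coordinates for $k=3$ when no $f_i$ vanishes identically. Finally, Theorem~\ref{alg} is a statement in exact arithmetic, and a rounding error analysis remains to be done.

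\begin{thebibliography}{99}
\bibitem{Atk72} F.~V. Atkinson, \emph{Multiparameter Eigenvalue Problems}, Academic Press, New York, 1972.
\bibitem{BHPS09} D.~J. Bates, J.~D. Hauenstein, C.~Peterson, and A.~J. Sommese, \emph{A numerical local dimension test for points on the solution set of a system of polynomial equations}, SIAM J. Numer. Anal., 47 (2009).
\bibitem{BFMT21} M.~R. Bender, J.-C. Faug\`ere, A.~Mantzaflaris, and E.~Tsigaridas, \emph{Koszul-type determinantal formulas for families of mixed multilinear systems}, SIAM J. Appl. Algebra Geom., 5 (2021).
\bibitem{BDD17} A.~Boralevi, J.~van Doornmalen, J.~Draisma, M.~E. Hochstenbach, and B.~Plestenjak, \emph{Uniform determinantal representations}, SIAM J. Appl. Algebra Geom., 1 (2017).
\bibitem{CM96} J.-P. Cardinal and B.~Mourrain, \emph{Algebraic approach of residues and applications}, in The Mathematics of Numerical Analysis, Lectures in Appl. Math. 32, AMS, 1996.
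\bibitem{Eis95} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, New York, 1995.
\bibitem{ESW03} D.~Eisenbud, F.-O. Schreyer, and J.~Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc., 16 (2003).
\bibitem{EM99} M.~Elkadi and B.~Mourrain, \emph{A new algorithm for the geometric decomposition of a variety}, in Proc. ISSAC 1999, ACM, 1999.
\bibitem{Ful98} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.
\bibitem{GK96} L.~Grunenfelder and T.~Ko\v{s}ir, \emph{An algebraic approach to multiparameter spectral theory}, Trans. Amer. Math. Soc., 348 (1996).
\bibitem{GK98} L.~Grunenfelder and T.~Ko\v{s}ir, \emph{Geometric aspects of multiparameter spectral theory}, Trans. Amer. Math. Soc., 350 (1998).
\bibitem{Har77} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, New York, 1977.
\bibitem{HKP24} M.~E. Hochstenbach, T.~Ko\v{s}ir, and B.~Plestenjak, \emph{Numerical methods for rectangular multiparameter eigenvalue problems, with applications to finding optimal ARMA and LTI models}, Numer. Linear Algebra Appl., 31 (2024).
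\bibitem{HMP19} M.~E. Hochstenbach, C.~Mehl, and B.~Plestenjak, \emph{Solving singular generalized eigenvalue problems by a rank-completing perturbation}, SIAM J. Matrix Anal. Appl., 40 (2019).
\bibitem{HMP23} M.~E. Hochstenbach, C.~Mehl, and B.~Plestenjak, \emph{Solving singular generalized eigenvalue problems. Part II: projection and augmentation}, SIAM J. Matrix Anal. Appl., 44 (2023); arXiv:2208.01359.
\bibitem{KP22} T.~Ko\v{s}ir and B.~Plestenjak, \emph{On the singular two-parameter eigenvalue problem II}, Linear Algebra Appl., 649 (2022).
\bibitem{KrP24} D.~Kressner and B.~Plestenjak, \emph{Analysis of eigenvalue condition numbers for a class of randomized numerical methods for singular matrix pencils}, BIT, 64 (2024); arXiv:2305.13118.
\bibitem{MP09} A.~Muhi\v{c} and B.~Plestenjak, \emph{On the singular two-parameter eigenvalue problem}, Electron. J. Linear Algebra, 18 (2009).
\bibitem{Wie69} H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math. Ann., 179 (1969).
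\end{thebibliography}

\end{document}
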